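\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HM}{\mathbb H}
\newcommand{\PM}{\mathbb P}
\newcommand{\EM}{\mathbb E}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\Kk}{\mathcal K}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\mg}{\mathrm{mg}}
\newcommand{\one}{\mathbf 1}

\title[Torsion valued pairings for disordered insulators]{Torsion valued pairings for disordered insulators in all dimensions}
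\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kellendonk's torsion valued pairings express $\Z_2$-invariants of insulators through a cyclic cocycle, but only for $K$-theory classes which admit an extra symmetry. We remove this restriction for the top Chern character of a free ergodic $\Z^d$-action. In every dimension the even pairing, and a natural extension of the odd one, are defined on the whole $K$-group and equal the strong $\Z_2$-index. This holds under a spectral gap and also under a mobility gap. The proof determines the $K$-theory with finite coefficients of the $C^*$-algebra generated by the covariant operators with rapid decay in the mean. As an application, a two dimensional mobility gapped Fermi projection with odd time reversal symmetry splits, after addition of finitely many trivial bands, into two time reversed halves whose Chern number modulo two is the Kane-Mele index.
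\end{abstract}

\section{Introduction}

The integer valued strong invariants of a disordered insulator have two descriptions. They are Fredholm indices, and they are pairings with a cyclic cocycle, the top Chern character $\ch_d$. Both descriptions survive when the spectral gap closes and only a mobility gap is left \cite{BES,PLB,PS}. For the $\Z_2$-valued invariants the index description is just as general \cite{SB,KK,GS}. The cyclic description is not, because a complex valued homomorphism cannot see a class of order two.

Kellendonk \cite{Kel2} addressed this by constructing an even and an odd torsion valued pairing. The even one is defined on the kernel of multiplication by the generator $\eta$ of $KO_1(\R)$, the odd one on the kernel of complexification. A class lies in one of these kernels when it has a representative with an extra symmetry, and the pairing is then given by a local formula. Whether a given insulator satisfies this condition is a separate problem. It is solved in \cite{Kel2} for a family of periodic models and for aperiodic models in one case: dimension two, odd time reversal symmetry, a spectral gap and a totally disconnected hull. Other dimensions and symmetry types are left open there.

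Under a mobility gap there is the further difficulty that the Fermi projection need not belong to a crossed product $C^*$-algebra. If the projected spin operator has a suitable gap one may use Prodan's spin Chern number \cite{Pro,SB}, but this is again an additional hypothesis. The lack of a cyclic formula for torsion invariants is pointed out in \cite[Sec.~8]{BR}. Stoiber \cite{Sto} notes the lack of both a local formula and a convenient algebra in the mobility gap regime, and proves stability of the indices with the spectral localizer instead.

We show that the kernel condition can be dropped. Let $\Z^d$ act freely and ergodically on the probability space $\Omega$ of configurations. We consider two real $C^*$-algebras, the crossed product $A_\sg=L^\infty(\Omega,\R)\rtimes\Z^d$ and the closure $A_\mg$ of the covariant operators whose matrix elements decay rapidly in the mean. They describe the regimes of a spectral gap and of a mobility gap. The two symmetry classes with a $\Z_2$-invariant in dimension $d$ correspond to the groups $KO_{d+1}$ and $KO_{d+2}$. Our main result, Theorem~\ref{thm-main}, says that for both algebras and all $d\geq1$ the torsion valued pairings with $\ch_d$ give surjective homomorphisms
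$$\Delta^-:KO_{d+1}\to\Z_2,\qquad \Delta^+:KO_{d+2}\to\Z_2,$$
defined on the entire groups and almost surely equal to the index pairing. Here $\Delta^+$ is Kellendonk's even pairing and $\Delta^-$ extends his odd pairing. Moreover, $\Delta^+$ is the only non-zero homomorphism from $KO_{d+2}$ to $\Z_2$. Freeness cannot be omitted if $d\geq6$, but it can always be arranged by adjoining independent random variables on which the Hamiltonian does not depend.

The main step is to prove that $A_\sg\subset A_\mg$ is an isomorphism on $K$-theory with finite coefficients. We combine coverings of bounded multiplicity with a truncated Eilenberg swindle. These tools come from Yu's work on the coarse Baum-Connes conjecture \cite{Yu1,Yu2}; here they are used at a random length scale and with a control on the number of bands. The groups are then computed with the help of Dye's theorem, as in the cohomology theory of Feldman and Moore \cite{FM}. Related divisibility phenomena are known for uniform Roe algebras \cite{KKT} (see also \cite{FA}) and for periodic systems in the limit of large supercells \cite{LT}. For the classification of spectrally gapped insulators without ergodicity see \cite{Kub,EM,CS}.

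Like those of \cite{Kel2}, our results are stable: finitely many trivial bands may have to be added before the extra symmetry appears. We prove that this symmetry exists but do not give a closed expression for it.

Section~\ref{sec-prel} collects facts from $K$-theory and Section~\ref{sec-alg} introduces the two algebras. In Section~\ref{sec-pair} we recast the torsion valued pairings and extend the odd one. Section~\ref{sec-K} contains the computation with finite coefficients and Section~\ref{sec-dom} the main theorem. The last section spells out the formulas for odd time reversal symmetry in two and three dimensions.

\section{Preliminaries}\label{sec-prel}

\subsection{Real and complex $K$-theory}
For a real $C^*$-algebra $B$ we write $KU_i(B)=K_i(B_\C)$. Let $c:KO_i\to KU_i$ be complexification, $\beta:KU_i\to KU_{i+2}$ the Bott isomorphism, and $r:KU_i\to KO_i$ realification, which is induced by
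$$r(a+ib)=\begin{pmatrix}a&-b\\ b&a\end{pmatrix}.$$
Multiplication by $\eta$ is the map called $j_*$ in \cite{Kel2}. We have $2\eta=0$, $\eta^3=0$ and $r\beta c=\eta^2$, and the Wood-Karoubi sequence
\begin{equation}\label{eq-WK}
\cdots\to KU_i(B)\xrightarrow{r}KO_i(B)\xrightarrow{\eta}KO_{i+1}(B)\xrightarrow{c}KU_{i+1}(B)\xrightarrow{r\beta^{-1}}KO_{i-1}(B)\to\cdots
\end{equation}
is exact \cite{Boe,Sch}. For $i=0,\dots,7$ the groups $KO_i(\R)$ are $\Z,\Z_2,\Z_2,0,\Z,0,0,0$. The map $\eta:KO_1(\R)\to KO_2(\R)$ is bijective, $r:KU_2(\R)\to KO_2(\R)$ is reduction modulo two, and $c(KO_4(\R))=2\Z$.

Our algebras are not separable. Results quoted for separable algebras apply to them by passing to the inductive limit over separable subalgebras.

\subsection{Finite coefficients}
Let $K$ stand for $KO$ or $KU$, let $k\geq2$, and let $C_k$ be the mapping cone of the unital inclusion $\R\to M_k(\R)$. One sets $K_i(B;\Z_k)=K_{i-1}(B\otimes C_k)$. There is a natural exact sequence
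\begin{equation}\label{eq-Bock}
0\to K_i(B)/k\to K_i(B;\Z_k)\to K_{i-1}(B)[k]\to0,
\end{equation}
where $G/k=G/kG$ and $G[k]=\{g\in G:kg=0\}$. We call a $*$-homomorphism of complex $C^*$-algebras a \emph{$k$-equivalence} if it induces an isomorphism on complex $K$-theory with coefficients in $\Z_k$. By \eqref{eq-Bock} this is the case if it induces an isomorphism on $K$-theory.

We use two standard facts. Homomorphisms with orthogonal ranges add in $K$-theory. If $w$ is a partial isometry in the multiplier algebra with $w^*w\varphi(a)=\varphi(a)$ for all $a$, then $\varphi$ and $\Ad_w\circ\varphi$ induce the same map. The next two lemmas are also well known.

\begin{lemma}\label{lem-real}
A homomorphism of real $C^*$-algebras whose complexification is a $k$-equivalence induces an isomorphism on $KO_*(\,\cdot\,;\Z_k)$.
\end{lemma}
\begin{proof}
Let $C$ be its mapping cone. Then $KU_*(C\otimes C_k)=0$, so $\eta$ is bijective on $KO_*(C\otimes C_k)$ by \eqref{eq-WK}. As $\eta^3=0$, these groups vanish.
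\end{proof}

\begin{lemma}\label{lem-MV}
Let $E=J_1+\dots+J_N$ and $E'=J'_1+\dots+J'_N$ be sums of closed ideals and let $\varphi:E\to E'$ map $J_i$ to $J_i'$. If $\bigcap_{i\in I}J_i\to\bigcap_{i\in I}J_i'$ is a $k$-equivalence for each non-empty $I\subset\{1,\dots,N\}$, then so is $\varphi$.
\end{lemma}
\begin{proof}
We have $(J_1+\dots+J_{N-1})\cap J_N=\sum_{i<N}J_i\cap J_N$. The claim follows by induction on $N$ from the Mayer-Vietoris sequence and the five lemma.
\end{proof}

\section{Observable algebras for disordered solids}\label{sec-alg}

\subsection{Spectral gap and mobility gap}
Let $d\geq1$ and let $T$ be an ergodic measure preserving action of $\Z^d$ on a standard probability space $(\Omega,\PM)$. We write $|x|$ for the maximum norm on $\Z^d$. A measurable function $f$ on $\Omega$ is regarded as the random function $f(x)=f(T^x\omega)$ on $\Z^d$, and a measurable subset of $\Omega$ as a random subset of $\Z^d$. We call such functions and sets covariant. Pointwise statements are meant almost surely.

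A covariant operator is an essentially bounded measurable family $a=(a_\omega)$ of operators on $\ell^2(\Z^d)$ with $a_{T^z\omega}(x,y)=a_\omega(x+z,y+z)$. The complex covariant operators form a von Neumann algebra with trace $\tau(a)=\EM\,a(0,0)$. We extend $\tau$ to matrices by the matrix trace.

\begin{definition}
Let $\Ss_\sg$, respectively $\Ss_\mg$, be the set of real covariant operators $a$ for which the norm of $a(0,y)$ in $L^\infty(\Omega)$, respectively in $L^2(\Omega)$, decreases faster than any power of $|y|$. We denote their operator norm closures by $A_\sg\subset A_\mg$.
\end{definition}

The algebra $A_\sg$ is the crossed product $L^\infty(\Omega,\R)\rtimes\Z^d$ and $\Ss_\sg$ is its usual smooth subalgebra. If $\Omega$ is a compact hull, the usual observable algebra $C(\Omega,\R)\rtimes\Z^d$ maps to $A_\sg$.

As $|a(0,y)|\leq\|a\|$, the exponent $2$ in the definition of $\Ss_\mg$ can be replaced by any finite positive exponent. Fermi projections and Fermi unitaries at an energy in a mobility gap have this decay, see \cite{AG} and \cite[Prop.~5.3.5]{SBS}. A flattened Hamiltonian with real symmetries therefore defines a class in $KO_i(A_\mg)$, where $i$ is determined by the symmetry type as in \cite{Kel1}.

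\begin{lemma}\label{lem-dom}
$\Ss_\mg$ is a $*$-algebra, and the matrix algebras over its complexification are closed under holomorphic functional calculus.
\end{lemma}
\begin{proof}
Let $\alpha_t(a)(x,y)=e^{it\cdot(x-y)}a(x,y)$ for $t\in\R^d$. The $y$-th Fourier coefficient of $t\mapsto\alpha_t(a)$ has $L^p(\tau)$-norm $\|a(0,-y)\|_{L^p(\Omega)}$. Hence $a$ lies in the complexification of $\Ss_\mg$ if and only if $t\mapsto\alpha_t(a)$ is smooth in $L^p(\tau)$ for all $p<\infty$. This property passes to adjoints and, by H\"older's inequality, to products. By the resolvent identity and H\"older's inequality it passes to $(z-a)^{-1}$, with bounds on the derivatives which are locally uniform in $z$ outside the spectrum. Now apply Cauchy's formula. The same argument works for matrices.
\end{proof}

Thus $K$-theory classes of $A_\mg$, and equivalences between their representatives, can be realised over $\Ss_\mg$. The same is well known for $A_\sg$ and $\Ss_\sg$.

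\subsection{Operators of tempered range}
A covariant function $\ell\geq0$ is \emph{tempered} if all its moments are finite. We say that $a$ \emph{has range} $\ell$ if $a(x,y)=0$ whenever $|x-y|>\max(\ell(x),\ell(y))$.

\begin{lemma}\label{lem-range}
The covariant operators of tempered range form a dense subset of $A_\mg$. If $\ell$ is tempered and $\epsilon>0$, there is a tempered $\lambda\geq\max(1,\ell)$ with $|\lambda(x)-\lambda(y)|\leq\epsilon|x-y|$.
\end{lemma}
\begin{proof}
If $a$ has tempered range $\ell$, then $\EM|a(0,y)|^2\leq2\|a\|^2\,\PM(\ell\geq|y|)$ and so $a\in\Ss_\mg$.

Conversely, let $a\in\Ss_\mg$ and $\delta>0$. Let $\ell(x)$ be the least $R\in\N$ with
$$\sum_{y:\,|y-x|>R}\big(|a(x,y)|+|a(y,x)|\big)\leq\delta .$$
By Markov's inequality $\PM(\ell>R)$ decreases rapidly, so $\ell$ is tempered. Let $a'$ consist of the entries of $a$ with $|x-y|>\max(\ell(x),\ell(y))$. Its absolute row and column sums are at most $\delta$, so $\|a'\|\leq\delta$ by Schur's test. The operator $a-a'$ has range $\ell$.

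For the last claim take $\lambda(x)=\max\big(1,\sup_y(\ell(y)-\epsilon|x-y|)\big)$. For $t\geq1$ we have $\PM(\lambda>t)\leq\sum_y\PM(\ell>t+\epsilon|y|)$, which decreases rapidly in $t$.
\end{proof}

\subsection{Chern character and index pairing}
Let $X_j$ be the position operators and $\partial_ja=i[X_j,a]$. The top Chern character $\ch_d$ is a multiple of the cyclic cocycle
$$(a_0,\dots,a_d)\mapsto\sum_{\sigma\in S_d}\mathrm{sgn}(\sigma)\,\tau(a_0\,\partial_{\sigma(1)}a_1\cdots\partial_{\sigma(d)}a_d).$$
It is defined on $\Ss_\mg$ because the derivatives lie in all $L^p(\tau)$, $p<\infty$. It pairs with $KU_d(A_\mg)$, and through $\beta$ with all $KU_{d+2m}(A_\mg)$. As in \cite[Sec.~6]{Kel2} we normalise it by $\langle\ch_d,cb\rangle=1$, where $b\in KO_d(\R\rtimes\Z^d)$ is the Bott element of the Brillouin torus.

Let $F$ be the phase of the Dirac operator $\sum_j\gamma_j(X_j+\frac12)$. It acts by multiplication with matrices $F(x)$ which satisfy $\|F(x)-F(y)\|\leq C|x-y|/(1+|x|)$. Let $a$ have tempered range $\ell$. By the Borel-Cantelli lemma $\ell(x)=O(|x|^\delta)$ almost surely, where $\delta=1/(d+2)$. The absolute sums of the row and the column of $[F,a_\omega]$ at $x$ are then $O(|x|^{(d+1)\delta-1})$ and tend to zero. So $[F,a_\omega]$ is almost surely compact. By Lemma~\ref{lem-range} this holds for all $a\in A_\mg$.

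On any separable subalgebra, $F$ therefore defines for almost every $\omega$ the real Kasparov module of \cite{BKR}. The Kasparov product with it gives, for $x\in K_i(A_\mg)$, an almost everywhere defined function
$$\omega\mapsto\Ind_\omega(x)\in K_{i-d}(\R).$$
This is the strong invariant; its expression through kernels of Fredholm operators is given in \cite{GS}. As a product with a real Kasparov class, $\Ind_\omega$ commutes with $\eta,c,r$ and $\beta$. We use the following index theorem, for an appropriate choice of orientation.

\begin{theorem}[\cite{BES,PLB,PS}, {\cite[Thm.~3.4.9]{SBS}}]\label{thm-index}
If $z\in KU_d(A_\mg)$ is represented by a projection or unitary with first derivatives in $L^p(\tau)$ for all $p<\infty$, then $\Ind_\omega(z)=\langle\ch_d,z\rangle$ for almost every $\omega$.
\end{theorem}

By Lemma~\ref{lem-dom} this applies to every class.

\begin{cor}\label{cor-values}
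For $B=A_\sg$ and $B=A_\mg$ we have $\langle\ch_d,KU_d(B)\rangle=\Z$ and $\langle\ch_d,c\,KO_{d+4}(B)\rangle=2\Z$.
\end{cor}
\begin{proof}
The values lie in $\Z$ and in $c(KO_4(\R))=2\Z$ by Theorem~\ref{thm-index}. They are attained on the multiples of $cb$ and on $KO_4(\R)\cdot b$.
\end{proof}

\section{The torsion valued pairings with $\ch_d$}\label{sec-pair}

Let $B$ be $A_\sg$ or $A_\mg$. By \eqref{eq-WK} a class $x\in KO_{d+2}(B)$ with $\eta x=0$ has the form $x=rz$, and $z$ is unique up to $\beta^{-1}c\,KO_{d+4}(B)$. In view of Corollary~\ref{cor-values} the following makes sense.

\begin{definition}
We define $\Delta^+:\ker\eta\cap KO_{d+2}(B)\to\Z_2$ and $\Delta^-:\ker\eta^2\cap KO_{d+1}(B)\to\Z_2$ by
$$\Delta^+(rz)=\langle\ch_d,z\rangle\bmod2,\qquad\Delta^-(x)=\Delta^+(\eta x).$$
\end{definition}

\begin{prop}\label{prop-ind}
On their domains, $\Delta^\pm(x)=\Ind_\omega(x)$ for almost every $\omega$.
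\end{prop}
\begin{proof}
We have $\Ind_\omega(rz)=r\,\Ind_\omega(z)$, which is $\langle\ch_d,z\rangle$ modulo two by Theorem~\ref{thm-index}. For $\Delta^-$ use $\Ind_\omega(\eta x)=\eta\,\Ind_\omega(x)$ and the bijectivity of $\eta:KO_1(\R)\to KO_2(\R)$.
\end{proof}

We compare with the pairings $\Delta^j$ and $\Delta^c$ of \cite{Kel2}, normalised as in Section~6 of that paper. The comparison is not used in the proof of the main theorem.

\begin{prop}\label{prop-Kel}
$\Delta^+$ is the even pairing $\Delta^j$ with $\ch_d$. The domain of $\Delta^-$ contains $\ker c\cap KO_{d+1}(B)$, and there $\Delta^-$ is the odd pairing $\Delta^c$, up to the identification $\frac12\Z/\Z\cong\Z_2$.
\end{prop}
\begin{proof}
We work in van Daele's picture and evaluate the formulas of \cite[Sec.~5.7]{Kel2} for a constant extra symmetry $\Sigma$. If $z$ is an odd self-adjoint unitary over the complexified algebra, then $r(z)$ commutes with $\Sigma=ir(i)$. The even pairing is $\frac12\int\Sigma\,r(z)(dr(z))^d$ modulo $\langle\ch_d,c\,KO_{d+4}(B)\rangle$, where $\int$ is the graded trace of the cycle. On the two eigenspaces of $\Sigma$ the element $r(z)$ restricts to $z$ and to its conjugate $\bar z$. So the value is $\pm\frac12(\langle\ch_d,z\rangle-\langle\ch_d,\bar z\rangle)$. The sum of these two Connes pairings is $\langle\ch_d,crz\rangle$, which vanishes by Theorem~\ref{thm-index} since $c(KO_2(\R))=0$. The value is thus $\pm\langle\ch_d,z\rangle$.

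An element of $\ker c$ has the form $\eta y$. It is represented by $y\hat\otimes1$, which anticommutes with the additional Clifford generator $\Sigma$. For this representative the formula for $\Delta^c$ reduces to $\pm\frac12\langle\ch_d,cy\rangle$ modulo $\langle\ch_d,KU_d(B)\rangle=\Z$. On the other hand $\eta^3y=0$, and $\eta^2y=r\beta cy$ gives $\Delta^-(\eta y)=\langle\ch_d,cy\rangle\bmod2$.
\end{proof}

The extension of the odd pairing is needed already for $d=3$ and odd time reversal symmetry. If the density $\tau(P)$ of the Fermi projection is not an integer, then no difference of $[P]$ and a constant projection lies in $\ker c$.

\section{$K$-theory of the observable algebras}\label{sec-K}

In this section the action is free. We fix $k\geq2$. Our first aim is the following result.

\begin{theorem}\label{thm-comp}
The inclusion $A_\sg\subset A_\mg$ induces isomorphisms on $KU_*(\,\cdot\,;\Z_k)$ and on $KO_*(\,\cdot\,;\Z_k)$.
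\end{theorem}

By Lemma~\ref{lem-real} it suffices to treat the complex case. Until the end of Section~\ref{sec-proof} all algebras are complex, and we omit the subscript $\C$.

\subsection{Algebras of sequences}
Let $\Nn$ be the algebra of covariant operators on $\ell^2(\Z^d\times\N)$. For a covariant function $j$ with values in $\N$, let $e_j\in\Nn$ be the projection onto the span of the $\delta_{(x,i)}$ with $i\leq j(x)$. An operator $a\in\Nn$ is of \emph{type $f$} if $a=e_jae_j$ for some $j$, and of \emph{type $b$} if $j$ can be taken constant. So type $b$ means a bounded number of bands and type $f$ a finite but fluctuating one. For a $C^*$-algebra $B$ let $\Qq(B)=\ell^\infty(\N,B)/c_0(\N,B)$.

\begin{definition}
A \emph{scale} is a sequence $\lambda=(\lambda_n)_{n\geq1}$ of tempered functions $\lambda_n\geq1$ such that $L_n:=n\lambda_n$ satisfies $|L_n(x)-L_n(y)|\leq|x-y|/100$. For $s\in\{b,f\}$, let $E^s_\lambda\subset\Qq(\Nn)$ be the closure of the set of classes of bounded sequences $(a_n)$ such that each $a_n$ is of type $s$ and has range $C\lambda_n$, with $C$ independent of $n$.
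\end{definition}

No uniformity in $n$ is required of the number of bands. If $n\geq C$ and $|x-y|\leq C\max(\lambda_n(x),\lambda_n(y))$, then $\lambda_n(x)$ and $\lambda_n(y)$ differ by a factor of at most two. So for large $n$ a product of two operators of range $C\lambda_n$ has range $6C\lambda_n$, and $E^s_\lambda$ is a $C^*$-algebra. The constant sequence $\one=(1,1,\dots)$ is a scale, and we have a square of inclusions
\begin{equation}\label{eq-square}
\begin{array}{ccc}
E^b_\one&\longrightarrow&E^b_\lambda\\
\downarrow&&\downarrow\\
E^f_\one&\longrightarrow&E^f_\lambda .
\end{array}
\end{equation}
We shall show that all four are $k$-equivalences, first over unions of boxes.

\subsection{Unions of boxes}
A box is a product of $d$ finite intervals of integers. Its corner is the point at which all coordinates are minimal. A \emph{box family} for the scale $\lambda$ is a sequence $Z=(Z_n)$ of covariant subsets of $\Z^d$, each a union of boxes, such that
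\begin{enumerate}
\item[(B1)] each box of $Z_n$ has diameter at most $5L_n(x)$ for each of its points $x$,
\item[(B2)] points $x,y$ in different boxes of $Z_n$ satisfy $|x-y|>\max(L_n(x),L_n(y))$.
\end{enumerate}
By (B1), $\lambda_n$ varies by a factor of at most two on each box. By (B2), the boxes are the connected components of $Z_n$ and so depend measurably and covariantly on $\omega$.

Let $\chi_Z$ be the sequence of projections onto $\ell^2(Z_n\times\N)$ and write $E|_Z=\chi_ZE\chi_Z$. Let $D^s_Z\subset\Qq(\Nn)$ be the closure of the classes of bounded sequences $(a_n)$ such that $a_n$ is of type $s$, supported on $Z_n$ and block diagonal with respect to its boxes. There is no further condition on the range. By (B2), $E^s_\mu|_Z\subset D^s_Z$ for $\mu=\one$ and for $\mu=\lambda$.

\begin{lemma}\label{lem-box}
The inclusion $\iota:E^s_\mu|_Z\to D^s_Z$ induces an isomorphism on $K$-theory if $\mu=\lambda$ and $s\in\{b,f\}$, and also if $\mu=\one$ and $s=f$.
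\end{lemma}
\begin{proof}
Let $\Lambda$ be a box of $Z_n$ with corner $p$, and put $m=\lceil5L_n(p)/\mu_n(p)\rceil$. Then $\mathrm{diam}(\Lambda)/m\leq\mu_n(p)$. If $\mu=\lambda$, then $m=5n$ for all boxes of $Z_n$. For $0\leq l\leq m-1$ define
$$\phi_l:\Lambda\to\Lambda,\qquad\phi_l(x)=p+\lfloor(1-l/m)(x-p)\rfloor,$$
with the integer part taken in each coordinate. Then $\phi_0$ is the identity and
\begin{equation}\label{eq-phi}
\begin{gathered}
|\phi_l(x)-\phi_l(y)|\leq|x-y|,\qquad|\phi_{l+1}(x)-\phi_l(x)|\leq2\mu_n(p),\\
\mathrm{diam}\,\phi_{m-1}(\Lambda)\leq\mu_n(p).
\end{gathered}
\end{equation}
As $1-l/m\geq1/m$, two points with the same image under $\phi_l$ have distance less than $m$. So $x$ is determined by $\phi_l(x)$ and the residue $\rho(x)\in\{0,\dots,m-1\}^d$ of $x-p$ modulo $m$. Fix once and for all an injection $\kappa:\N\times\N_0\times\N_0^d\to\N$ and set
$$V_l\,\delta_{(x,i)}=\delta_{(\phi_l(x),\,\kappa(i,l,\rho(x)))}.$$
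The $V_l$ are isometries of $\ell^2(\Lambda\times\N)$ with mutually orthogonal ranges. Taking direct sums over the boxes of $Z_n$, for every $n$, we obtain sequences of covariant operators
$$U=\bigoplus_\Lambda V_0,\qquad V=\bigoplus_\Lambda V_{m-1},\qquad w=\bigoplus_\Lambda\sum_{l=0}^{m-2}V_{l+1}V_l^*,$$
and, on $D^s_Z$, homomorphisms
$$\gamma(a)=\bigoplus_\Lambda\sum_{l=0}^{m-2}V_laV_l^*,\qquad\gamma'(a)=\bigoplus_\Lambda\sum_{l=1}^{m-1}V_laV_l^*.$$
Multiplication by $U,V,w$ and their adjoints, as well as $\gamma$ and $\gamma'$, preserve type $f$, because each box is finite. If $\mu=\lambda$ they also preserve type $b$, because $m$ then depends on $n$ only.

We now use \eqref{eq-phi} and the fact that $\mu_n$ varies by a factor of at most two on a box. The first inequality shows that $\gamma$ and $\gamma'$ map $E^s_\mu|_Z$ to itself. The second shows that $w$ has range $4\mu_n$, so it is a multiplier of $E^s_\mu|_Z$. So is $U$, which has range zero. The third shows that $\psi=\Ad_V$ maps $D^s_Z$ into $E^s_\mu|_Z$.

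As $V$ is an isometry in the multiplier algebra of $D^s_Z$, the map $\iota\psi$ induces the identity on $K$-theory. On $E^s_\mu|_Z$ we have the equality of orthogonal sums
$$\Ad_U+\gamma'=\gamma+\psi\iota .$$
Here $\gamma'=\Ad_w\circ\gamma$ induces the same map as $\gamma$, and $\Ad_U$ induces the identity. Hence $\psi\iota$ induces the identity as well.
\end{proof}

\begin{lemma}\label{lem-rank}
The inclusion $D^b_Z\subset D^f_Z$ is a $k$-equivalence.
\end{lemma}
\begin{proof}
Let $\Omega_n$ be the set of $\omega$ for which $0$ is the corner of a box $\Lambda_\omega$ of $Z_n$. A covariant block diagonal operator supported on $Z_n$ is the same as a bounded measurable field over $\Omega_n$ of operators on $\ell^2(\Lambda_\omega\times\N)$. For measurable $j_n:\Omega_n\to\N$ let $W_n$ be the von Neumann algebra of fields of operators on $\ell^2(\Lambda_\omega\times\{1,\dots,j_n(\omega)\})$. Then $D^f_Z$ is the inductive limit of the algebras $\prod_nW_n/\bigoplus_nW_n$ over all sequences $(j_n)$. For $D^b_Z$ the limit is over sequences of constants.

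The algebras $W_n$ and $\prod_nW_n$ are finite von Neumann algebras of type I. Their $K_1$-groups vanish. The fibrewise rank identifies their $K_0$-groups with the measurable integer valued functions bounded by a multiple of the matrix size $j_n|\Lambda_\omega|$. In particular $K_0(\bigoplus W_n)\to K_0(\prod W_n)$ is injective. The six term sequence and the inductive limit now give
$$K_1(D^s_Z)=0,\qquad K_0(D^s_Z)=\prod_nG^s_n\Big/\bigoplus_nG^s_n .$$
Here $G^f_n$ is the group of all measurable $g:\Omega_n\to\Z$, and $G^b_n$ is the subgroup on which $g/|\Lambda_\omega|$ is essentially bounded. The groups $K_0(D^s_Z)$ are torsion free, and $K_0(D^s_Z)/k=\prod(G^s_n/k)/\bigoplus(G^s_n/k)$. For both values of $s$, $G^s_n/k$ is the group of all measurable functions $\Omega_n\to\Z_k$. The claim follows from \eqref{eq-Bock}.
\end{proof}

\subsection{Covering by boxes}
We need two facts from \cite[Sec.~4]{KST}. A locally finite Borel graph on a standard Borel space has a Borel maximal independent set. If its degrees are less than $N$, it has a Borel colouring with $N$ colours. Since the action is free, the orbit of almost every $\omega$ is a copy of $\Z^d$, and these facts apply to covariant graphs on $\Z^d$.

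\begin{lemma}\label{lem-cover}
Let $\lambda$ be a scale and $N=27^d+1$. There are covariant functions $f_{i,n}$ with values in $[0,1]$, for $1\leq i\leq N$ and $n\geq1$, such that
\begin{enumerate}
\item $\max_if_{i,n}=1$,
\item $|f_{i,n}(x)-f_{i,n}(y)|\leq2|x-y|/M$ if $|x-y|\leq M:=\max(L_n(x),L_n(y))$,
\item for non-empty $I\subset\{1,\dots,N\}$ and $0<\delta\leq1$, the sets $\{\min_{i\in I}f_{i,n}\geq\delta\}$ form a box family.
\end{enumerate}
\end{lemma}
\begin{proof}
We drop the index $n$. Join distinct $x,y$ if $|x-y|\leq\min(L(x),L(y))$, and let $Y$ be a covariant maximal independent set of this locally finite graph. Every point lies within distance $L(p)$ of some $p\in Y$.

Now join distinct $p,q\in Y$ if $|p-q|\leq10\max(L(p),L(q))$. The smaller of $L(p),L(q)$ is then at least $0.9$ times the larger. So the neighbours of $p$ lie within distance $12L(p)$ of $p$ and have mutual distances greater than $0.9L(p)$. There are at most $27^d$ of them. Let $Y=Y_1\sqcup\dots\sqcup Y_N$ be a covariant colouring and put
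$$f_i(x)=\sum_{p\in Y_i}g\big(|x-p|/L(p)\big),\qquad g(t)=\min(1,\max(2-t,0)).$$
The term of $p$ is supported in the cube $\Gamma_p=\{x:|x-p|<2L(p)\}$, on which $0.98L(p)\leq L\leq1.02L(p)$. Thus $\Gamma_p$ satisfies (B1). Cubes $\Gamma_p,\Gamma_q$ with distinct $p,q\in Y_i$ have distance greater than $6\max(L(p),L(q))$, so they satisfy (B2). In particular $0\leq f_i\leq1$, and (1) holds.

If $|x-y|\leq M$, then at most one cube $\Gamma_p$ with $p\in Y_i$ meets $\{x,y\}$, and for this cube $L(p)\geq M/2$. This gives (2). The set in (3) is the union of the boxes $\bigcap_{i\in I}\{x:|x-p_i|\leq(2-\delta)L(p_i)\}$ with $p_i\in Y_i$. They inherit (B1) and (B2) from the cubes.
\end{proof}

\begin{prop}\label{prop-seq}
For every scale $\lambda$ the inclusion $E^b_\one\subset E^b_\lambda$ is a $k$-equivalence.
\end{prop}
\begin{proof}
Let $E$ be one of the algebras in \eqref{eq-square}. The sequences $f_i=(f_{i,n})_n$ of multiplication operators are multipliers of $E$. We show that they are central.

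Suppose that $f$ is a bounded real function and that $a(x,y)=0$ whenever $|f(x)-f(y)|>\epsilon$. Let $p_l$ be the indicator function of $\{l\epsilon\leq f<(l+1)\epsilon\}$ and $f'=\sum_ll\epsilon p_l$. Then $\|f-f'\|\leq\epsilon$ and
$$[f',a]=\epsilon\sum_l(p_{l+1}ap_l-p_lap_{l+1}).$$
Hence $\|[f,a]\|\leq4\epsilon\|a\|$. If $a_n$ has range $C\lambda_n$ and $n\geq C$, then by Lemma~\ref{lem-cover}(2) this applies to $f_{i,n}$ with $\epsilon=2C/n$. So $f_i$ commutes with $E$.

Thus $J_i=\overline{f_iE}$ is an ideal. These ideals sum to $E$, because $\sum_if_i\geq1$. With $f_I=\min_{i\in I}f_i$ we have $f_I^{|I|}\leq\prod_{i\in I}f_i\leq f_I$, and therefore $\bigcap_{i\in I}J_i=\overline{f_IE}$. Let $Z(\delta)$ be the box family $\{f_I\geq\delta\}$. Then
$$\bigcap_{i\in I}J_i=\overline{\bigcup_{\delta>0}E|_{Z(\delta)}} .$$
Indeed, $\chi_{Z(\delta)}$ is the product of $f_I$ with a bounded function, which gives one inclusion. For the other, $f_Ia=f_I^{1/2}af_I^{1/2}$ is the limit of its compressions to $Z(\delta)$ as $\delta\to0$.

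By Lemma~\ref{lem-MV} and continuity of $K$-theory, an inclusion in \eqref{eq-square} is therefore a $k$-equivalence as soon as its restriction to every box family for $\lambda$ is one. For $E^f_\one\subset E^f_\lambda$ this holds because both restrictions have the $K$-theory of $D^f_Z$, by Lemma~\ref{lem-box}. For $E^b_\lambda\subset E^f_\lambda$ it holds by Lemmas~\ref{lem-box} and~\ref{lem-rank}. Applying the latter statement to the scale $\one$, we see that $E^b_\one\subset E^f_\one$ is a $k$-equivalence too. Hence so is the fourth inclusion in \eqref{eq-square}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-comp}}\label{sec-proof}
Write $\Phi=K_*(\,\cdot\,;\Z_k)$. For any $C^*$-algebra $B$, evaluation of the coordinates gives a map $\Phi(\ell^\infty(\N,B))\to\prod_n\Phi(B)$. On $\Phi(c_0(\N,B))=\bigoplus_n\Phi(B)$ it is the inclusion. Hence $\Phi(\Qq(B))=\Phi(\ell^\infty(\N,B))/\Phi(c_0(\N,B))$, and we obtain a natural homomorphism
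$$\theta:\Phi(\Qq(B))\to\prod_n\Phi(B)\Big/\bigoplus_n\Phi(B).$$
If $x\in\Phi(B)$ is embedded by constant sequences, $\theta$ sends it to $(x,x,\dots)$.

We have $E^b_\one\subset\Qq(A_\sg\otimes\Kk)$ and, by Lemma~\ref{lem-range}, $E^b_\lambda\subset\Qq(A_\mg\otimes\Kk)$. The constant sequences with values in $A_\sg$ lie in $E^b_\one$. Let $S\subset A_\mg$ be a separable subalgebra. By Lemma~\ref{lem-range} it lies in the closure of a sequence of operators with tempered ranges $\ell_1,\ell_2,\dots$, and there is a scale with $\lambda_n\geq\max(\ell_1,\dots,\ell_n)$. The constant sequences with values in $S$ then lie in $E^b_\lambda$.

Let $x\in\Phi(A_\mg)$. It comes from some separable $S$ and so defines a class in $\Phi(E^b_\lambda)$ for a suitable scale. By Proposition~\ref{prop-seq} this class comes from some $y\in\Phi(E^b_\one)$. Write $\theta(y)=(y_n)$ with $y_n\in\Phi(A_\sg)$. By naturality of $\theta$, the image of $y_n$ in $\Phi(A_\mg)$ is $x$ for all large $n$. This proves surjectivity.

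Let $x\in\Phi(A_\sg)$ vanish in $\Phi(A_\mg)$. It comes from a class over a separable subalgebra of $A_\sg$ which vanishes over a larger separable subalgebra $S\subset A_\mg$. So the class of $x$ in $\Phi(E^b_\one)$ vanishes in $\Phi(E^b_\lambda)$ for a suitable scale. By Proposition~\ref{prop-seq} it is zero. Applying $\theta$ gives $x=0$. \qed

\subsection{Computation of the groups}
We return to real algebras. For a real $C^*$-algebra $D$ with a $\Z^d$-action there is a spectral sequence
\begin{equation}\label{eq-ss}
E_2^{p,q}=H^p(\Z^d;K_q(D))\ \Longrightarrow\ K_{d+q-p}(D\rtimes\Z^d),
\end{equation}
whose $m$-th differential raises $p$ by $m$ \cite[Sec.~6.10]{Kas}. It is obtained from the Thom isomorphism by filtering the mapping torus of the action by the skeleta of the $d$-torus.

For a finite abelian group $G$ let $L^\infty(\Omega,G)$ be the $\Z^d$-module of measurable $G$-valued functions modulo null sets. The next lemma is due to Feldman and Moore \cite{FM}; we recall the argument.

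\begin{lemma}\label{lem-FM}
$H^0(\Z^d;L^\infty(\Omega,G))=G$, and $H^p(\Z^d;L^\infty(\Omega,G))=0$ for $p\geq2$.
\end{lemma}
\begin{proof}
The first claim is ergodicity. By freeness, the formula
$$\varphi(x_0,\dots,x_p)(\omega)=\tilde\varphi(T^{x_0}\omega,\dots,T^{x_p}\omega)$$
identifies homogeneous $p$-cochains $\varphi$ with measurable $G$-valued functions $\tilde\varphi$ on the $(p+1)$-tuples of points in a common orbit. The cochain complex therefore depends only on the partition of $\Omega$ into orbits. By Dye's theorem \cite{Dye} this is, up to a null set, the partition into orbits of a free $\Z$-action. The group $\Z$ has no cohomology in degrees $p\geq2$.
\end{proof}

\begin{theorem}\label{thm-groups}
Let $B$ be $A_\sg$ or $A_\mg$, let $K$ be $KO$ or $KU$, and put $G_q=K_q(\R;\Z_k)$. For all $i$ there is an exact sequence
$$0\to H^1(\Z^d;L^\infty(\Omega,G_{q+1}))\to K_{d+q}(B;\Z_k)\to G_q\to0,\qquad q=i-d .$$
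\end{theorem}
\begin{proof}
By Theorem~\ref{thm-comp} we may take $B=A_\sg$. The algebra $L^\infty(\Omega,\R)$ is the inductive limit of the finite dimensional subalgebras given by finite partitions. Hence $K_q(L^\infty(\Omega,\R);\Z_k)=L^\infty(\Omega,G_q)$, and $G_q$ is finite by \eqref{eq-Bock}. Apply \eqref{eq-ss} to $D=L^\infty(\Omega,\R)\otimes C_k$. By Lemma~\ref{lem-FM} only the columns $p=0$ and $p=1$ are non-zero, so all differentials vanish.
\end{proof}

\section{The domain of the torsion valued pairings}\label{sec-dom}

\subsection{Free actions}

\begin{theorem}\label{thm-main}
Let $d\geq1$, let the action of $\Z^d$ on $(\Omega,\PM)$ be free and ergodic, and let $B$ be $A_\sg$ or $A_\mg$. Then $KO_{d+3}(B)$ is torsion free. The pairing $\Delta^+$ is defined on all of $KO_{d+2}(B)$ and the pairing $\Delta^-$ on all of $KO_{d+1}(B)$. Both are surjective onto $\Z_2$, and for every class $x$ in these groups
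$$\Delta^\pm(x)=\Ind_\omega(x)\quad\text{for almost every }\omega .$$
\end{theorem}
\begin{proof}
Let $k\geq2$. By \eqref{eq-Bock} we have $KO_4(\R;\Z_k)\cong\Z_k$ and $KO_5(\R;\Z_k)=0$. So by Theorem~\ref{thm-groups} the middle group in
$$0\to KO_{d+4}(B)/k\to KO_{d+4}(B;\Z_k)\to KO_{d+3}(B)[k]\to0$$
has exactly $k$ elements. By Corollary~\ref{cor-values}, $KO_{d+4}(B)$ has an infinite cyclic quotient, so the group on the left has at least $k$ elements. Hence $KO_{d+3}(B)[k]=0$.

As $2\eta=0$, it follows that $\eta$ vanishes on $KO_{d+2}(B)$, and therefore $\eta^2$ vanishes on $KO_{d+1}(B)$. The equality with the index is Proposition~\ref{prop-ind}. Finally, $\Delta^-(\eta b)=\Delta^+(r\beta cb)=1$.
\end{proof}

In the terminology of \cite{Kel2}, every class in $KO_{d+2}(B)$ thus has a representative $r(z)$, with entries in $\Ss_\sg$ or $\Ss_\mg$ respectively, which has a constant extra spin symmetry. For $x\in KO_{d+1}(B)$ the same is true of $\eta x$.

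\begin{cor}\label{cor-unique}
Under the assumptions of Theorem~\ref{thm-main}, $\ker\Delta^+=2KO_{d+2}(B)$. So $\Delta^+$ is the only non-zero homomorphism $KO_{d+2}(B)\to\Z_2$.
\end{cor}
\begin{proof}
We have $KU_2(\R;\Z_2)=\Z_2$ and $KU_3(\R;\Z_2)=0$. By Theorem~\ref{thm-groups} and \eqref{eq-Bock}, $KU_{d+2}(B)/2$ has at most two elements. Since $r$ is onto $KO_{d+2}(B)$, the same holds for $KO_{d+2}(B)/2$.
\end{proof}

\subsection{Actions which are not free}
The conclusion of Theorem~\ref{thm-main} fails for periodic systems in high dimension. If $\Omega$ is a point, both algebras equal $\R\rtimes\Z^d$. Its $KO$-theory is a free $KO_*(\R)$-module with $\binom dp$ generators in degree $p$. For $d\geq6$, a generator of degree $d-6$ gives by periodicity a class in $KO_{d+2}$ which is not annihilated by $\eta$. For $d\geq7$ there is likewise a class in $KO_{d+1}$ which is not annihilated by $\eta^2$.

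The index is nevertheless always a torsion valued pairing.

\begin{cor}\label{cor-any}
Let the action on $\Omega$ be ergodic, and let $x$ be a class in $KO_{d+1}$ or $KO_{d+2}$ of $A_\sg$ or $A_\mg$. Let $x'$ be its image in the corresponding group over $\Omega\times\{0,1\}^{\Z^d}$, where the second factor is the Bernoulli shift. Then $\Delta^\pm(x')$ is defined and almost surely equal to $\Ind_\omega(x)$.
\end{cor}
\begin{proof}
The Bernoulli shift is free and mixing, so the product action is free and ergodic. The operators representing $x'$ do not depend on the second variable and have the same index as before. Apply Theorem~\ref{thm-main}.
\end{proof}

In low dimension and under a spectral gap one can also stay within the continuous functions on a totally disconnected hull. The case $d=2$ of the following is in \cite[Sec.~7.3]{Kel2}.

\begin{prop}
Let $d\leq4$ and let $\Z^d$ act on a compact totally disconnected space $\Xi$. Then $KO_{d+3}(C(\Xi,\R)\rtimes\Z^d)$ is torsion free. In particular $\eta$ vanishes in degree $d+2$ and $\eta^2$ in degree $d+1$.
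\end{prop}
\begin{proof}
The terms of \eqref{eq-ss} in total degree $d+3$ are $H^p(\Z^d;C(\Xi,KO_{p+3}(\R)))$ with $0\leq p\leq4$. Only $p=1$ contributes, and this term receives no differential. So the group embeds in $H^1(\Z^d;C(\Xi,\Z))$. The $k$-torsion of the latter is the cokernel of the reduction map from invariant functions in $C(\Xi,\Z)$ to invariant functions in $C(\Xi,\Z_k)$. This map is onto, as one sees by composing with any section $\Z_k\to\Z$.
\end{proof}

\section{Systems with odd time reversal symmetry}

We assume again that the action is free and ergodic, which by Corollary~\ref{cor-any} can always be arranged. Let $\Ss$ be $\Ss_\sg$ or $\Ss_\mg$ and let $B$ be its closure. A Fermi projection with odd time reversal symmetry is a projection $P$ in a matrix algebra over $\HM\otimes\Ss$. We write $a\mapsto\bar a$ for time reversal, that is, for the conjugation of $(\HM\otimes\Ss)_\C=M_2(\Ss_\C)$ which fixes $\HM\otimes\Ss$. By $1_m$ we mean the unit of $M_m(\HM\otimes\Ss)$.

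The isomorphism $KO_i(\HM\otimes B)\cong KO_{i+4}(B)$ is a Kasparov product in the first tensor factor. It is therefore compatible with $\eta$, $r$ and the index, and on complex $K$-theory it is, up to sign, Morita equivalence followed by $\beta^2$. So $[P]\in KO_4(B)$, and $\Ind_\omega[P]$ is the Kane-Mele index if $d=2$ and the strong Fu-Kane-Mele index if $d=3$.

\subsection{Two dimensions}

\begin{cor}
Let $d=2$. There are $m\geq0$ and a projection $Q$ over $M_2(\Ss_\C)$ such that
$$P\oplus1_m=Q+\bar Q .$$
For every such decomposition, almost surely
$$\Ind_\omega[P]=2\pi i\,\tau\big(Q\,[\partial_1Q,\partial_2Q]\big)\bmod2 .$$
\end{cor}
\begin{proof}
By Theorem~\ref{thm-main}, $[P]=r([Q_1]-[1_l])$ for some $l$ and a projection $Q_1$ over $M_2(\Ss_\C)$. Note that $r(1_l)=1_{2l}$. After adding a sufficiently large unit to $Q_1$ we therefore find $m$ and a partial isometry $v$ over $\HM\otimes\Ss$ with $v^*v=r(Q_1)$ and $vv^*=P\oplus1_m$. The constant projection
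$$\Pi=\frac12\begin{pmatrix}1&-i\\ i&1\end{pmatrix}$$
commutes with $r(Q_1)$ and satisfies $\bar\Pi=1-\Pi$. So $Q=v\Pi v^*$ is a projection with $Q+\bar Q=vv^*$.

Now let $Q=a+ia'$ be any such projection, with $a,a'$ over $\HM\otimes\Ss$. As $Q+\bar Q$ is a projection, $Q\bar Q=0$. Together with $Q=Q^*=Q^2$ this gives $2a^2=-2a'^2=a$ and $2aa'=2a'a=a'$. The row $w=\sqrt2\,(a,-a')$ thus satisfies $ww^*=Q+\bar Q$ and $w^*w=r(Q)$. Hence $[P\oplus1_m]=r[Q]$. The unit has index zero, so by Proposition~\ref{prop-ind} the index of $[P]$ is $\langle\ch_2,[Q]\rangle$ modulo two. Up to sign this is the stated expression.
\end{proof}

The operator $Q-\bar Q$ is odd under time reversal, commutes with $P\oplus1_m$ and has the same type of decay as $P$. It plays the role of a conserved spin, and the right hand side above is a spin Chern number in the sense of \cite{Pro}. No assumption on the physical spin operator is needed.

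\subsection{Three dimensions}

\begin{cor}
Let $d=3$. There are $m\geq0$ and a unitary $u$ over $M_2(\Ss_\C)$ such that $(1-2P)\oplus1_m$ is homotopic to $r(u)$ through time reversal invariant unitaries. For every such $u$, almost surely
$$\Ind_\omega[P]=\frac\pi3\sum_{\sigma\in S_3}\mathrm{sgn}(\sigma)\,\tau\big(u^*\partial_{\sigma(1)}u\;u^*\partial_{\sigma(2)}u\;u^*\partial_{\sigma(3)}u\big)\bmod2 .$$
\end{cor}
\begin{proof}
The generator $\eta$ is the class of the orthogonal matrix $-1$, so $\eta[P]=[1-2P]$ in $KO_1(\HM\otimes B)$. By Theorem~\ref{thm-main} this class has the form $r[u]$, which gives the homotopy after stabilisation. For any such $u$ we have $\Delta^-([P])=\langle\ch_3,[u]\rangle\bmod2$. Up to sign, $\langle\ch_3,[u]\rangle$ is the stated winding number.
\end{proof}

We do not know whether one can always take $m=0$ in these two corollaries. Nor do we know whether rapid decay in the mean can be weakened to the Sobolev regularity of first order which suffices for the index theorem.

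\begin{thebibliography}{99}

\bibitem{AG} M.~Aizenman, G.~M.~Graf, \emph{Localization bounds for an electron gas}, J. Phys. A 31 (1998).

\bibitem{BES} J.~Bellissard, A.~van Elst, H.~Schulz-Baldes, \emph{The noncommutative geometry of the quantum Hall effect}, J. Math. Phys. 35 (1994).

\bibitem{Boe} J.~L.~Boersema, \emph{Real $C^*$-algebras, united $K$-theory, and the K\"unneth formula}, $K$-Theory 26 (2002).

\bibitem{BKR} C.~Bourne, J.~Kellendonk, A.~Rennie, \emph{The $K$-theoretic bulk-edge correspondence for topological insulators}, Ann. Henri Poincar\'e 18 (2017).

\bibitem{BR} C.~Bourne, A.~Rennie, \emph{Chern numbers, localisation and the bulk-edge correspondence for continuous models of topological phases}, arXiv:1611.06016.

\bibitem{CS} J.-H.~Chung, J.~Shapiro, \emph{Topological classification of insulators: III. Non-interacting spectrally-gapped systems in all dimensions}, arXiv:2602.12512.

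\bibitem{Dye} H.~A.~Dye, \emph{On groups of measure preserving transformations I, II}, Amer. J. Math. 81 (1959) and 85 (1963).

\bibitem{EM} E.~E.~Ewert, R.~Meyer, \emph{Coarse geometry and topological phases}, Comm. Math. Phys. 366 (2019).

\bibitem{FA} C.~Fanning, M.~E.~Aktas, \emph{The $K$-theory of uniform Roe algebras for coarse structures generated by finite-rank free abelian subgroups}, arXiv:2609.06305.

\bibitem{FM} J.~Feldman, C.~C.~Moore, \emph{Ergodic equivalence relations, cohomology, and von Neumann algebras I}, Trans. Amer. Math. Soc. 234 (1977).

\bibitem{GS} J.~Gro{\ss}mann, H.~Schulz-Baldes, \emph{Index pairings in presence of symmetries with applications to topological insulators}, Comm. Math. Phys. 343 (2016).

\bibitem{Kas} G.~G.~Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. 91 (1988).

\bibitem{KKT} T.~Kato, D.~Kishimoto, M.~Tsutaya, \emph{Homotopy type of the unitary group of the uniform Roe algebra on $\Z^n$}, arXiv:2102.00606.

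\bibitem{KK} H.~Katsura, T.~Koma, \emph{The $\Z_2$ index of disordered topological insulators with time reversal symmetry}, arXiv:1508.05485.

\bibitem{KST} A.~S.~Kechris, S.~Solecki, S.~Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. 141 (1999).

\bibitem{Kel1} J.~Kellendonk, \emph{On the $C^*$-algebraic approach to topological phases for insulators}, Ann. Henri Poincar\'e 18 (2017).

\bibitem{Kel2} J.~Kellendonk, \emph{Cyclic cohomology for graded $C^{*,r}$-algebras and its pairings with van Daele $K$-theory}, arXiv:1607.08465.

\bibitem{Kub} Y.~Kubota, \emph{Controlled topological phases and bulk-edge correspondence}, Comm. Math. Phys. 349 (2017).

\bibitem{LT} Y.~Li, G.~C.~Thiang, \emph{Consistent symmetry breaking and topological phases}, arXiv:2607.28181.

\bibitem{Pro} E.~Prodan, \emph{Robustness of the spin-Chern number}, Phys. Rev. B 80 (2009).

\bibitem{PLB} E.~Prodan, B.~Leung, J.~Bellissard, \emph{The non-commutative $n$th-Chern number ($n\geq1$)}, J. Phys. A 46 (2013).

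\bibitem{PS} E.~Prodan, H.~Schulz-Baldes, \emph{Non-commutative odd Chern numbers and topological phases of disordered chiral systems}, J. Funct. Anal. 271 (2016).

\bibitem{Sch} T.~Schick, \emph{Real versus complex $K$-theory using Kasparov's bivariant $KK$-theory}, Algebr. Geom. Topol. 4 (2004).

\bibitem{SB} H.~Schulz-Baldes, \emph{$\Z_2$-indices and factorization properties of odd symmetric Fredholm operators}, Doc. Math. 20 (2015).

\bibitem{SBS} H.~Schulz-Baldes, T.~Stoiber, \emph{Harmonic analysis in operator algebras and its applications to index theory and topological solid state systems}, Springer, 2022, arXiv:2206.07781.

\bibitem{Sto} T.~Stoiber, \emph{A spectral localizer approach to strong topological invariants in the mobility gap regime}, arXiv:2410.22214.

\bibitem{Yu1} G.~Yu, \emph{Localization algebras and the coarse Baum-Connes conjecture}, $K$-Theory 11 (1997).

\bibitem{Yu2} G.~Yu, \emph{The Novikov conjecture for groups with finite asymptotic dimension}, Ann. of Math. 147 (1998).

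\end{thebibliography}
\end{document}
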